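\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\Bv}{\mathfrak{B}}
\newcommand{\Dv}{\mathfrak{D}}
\newcommand{\Wv}{\mathfrak{W}}
\newcommand{\vect}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}

\title{Generic nilpotent groups without the Lazard correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

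\begin{abstract}
D'Elb\'ee, M\"uller, Ramsey and Siniora proved that, for $2<c<p$, the generic $c$-nilpotent group of exponent $p$ is strictly NSOP$_4$ and $c$-dependent. We extend this theorem to every prime, for the variety defined by the vanishing of the $(c+1)$st Zassenhaus subgroup, which is their variety when $p>c$. For an arbitrary variety of $c$-nilpotent groups, we prove that existential formulas are NSOP$_{2^{c-1}+1}$ in the existentially closed groups. This bound is optimal for every $c\geq 3$. In odd prime exponent $p\leq c$, the existentially closed groups have SOP$_4$ and are not $k$-dependent for any $k$. In particular, the model companion of the theory of groups of exponent $3$ is strictly NSOP$_5$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Lazard \cite{Laz}, a group of exponent $p$ and nilpotence class $c<p$ may be regarded as a Lie algebra over $\F_p$. Much of the model theory of generic nilpotent groups rests on this fact. Write $\Bv_{c,p}$ for the variety of groups of exponent $p$ and class at most $c$. Maier \cite{Mai} showed that $\Bv_{c,p}$ has an $\aleph_0$-categorical model companion when $c<p$, and Baudisch \cite{Bau} studied it through free amalgamation. D'Elb\'ee, M\"uller, Ramsey and Siniora \cite{DMRS} then classified it: for $2<c<p$ it has SOP$_3$, is NSOP$_4$, and is $c$-dependent but not $(c-1)$-dependent. Their proof of $c$-dependence uses the composition lemma of Chernikov and Hempel \cite{CH}.

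Subsequent work has treated Lie algebras with a sort for the field \cite{DMRS2} (see also \cite{Wal}), and has simplified the amalgam and applied it to torsion-free groups \cite{DMRS3}. The applications to groups of exponent $p$ still assume $p>c$. Outside this range, model companions are known to exist in class $2$ and any finite exponent, by Saracino and Wood \cite{SW}, and in exponent $3$, by a recent theorem of Ishida, Mizuno and Takeuchi \cite{IMT}. This paper asks what becomes of the classification in \cite{DMRS} when the hypothesis $p>c$ is dropped.

Our first answer is that the whole theorem survives, provided that $p$th powers are given their natural weight. Let $\Dv_{c,p}$ be the variety of groups $G$ such that $\gamma_i(G)^{p^j}=1$ whenever $ip^j>c$. For $p>c$ this is $\Bv_{c,p}$. In Sections \ref{sec:amalgam} and \ref{sec:neo} we show that, for \emph{every} prime $p$, including $2$, the variety $\Dv_{c,p}$ has an $\aleph_0$-categorical model companion. For $c\geq3$ this theory has SOP$_3$, is NSOP$_4$, and is $c$-dependent (even NFOP$_c$) but not $(c-1)$-dependent. Group algebras take the place of Lie algebras in the proof. The amalgamation of $p$-groups goes back to Higman \cite{Hig}. The filtration on a coproduct of group algebras that we use was employed by Leoni, Mart\'inez-P\'erez and Weigel \cite{LMW}, following Lichtman, to compute Zassenhaus Lie algebras of amalgamated products.

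In Section \ref{sec:cycles} we make no assumption other than nilpotence. We prove that, in an existentially closed group of \emph{any} variety of class at most $c$, no existential formula has SOP$_{2^{c-1}+1}$ (Theorem \ref{thm:upper}). When the variety has a model companion, this says that the model companion is NSOP$_{2^{c-1}+1}$. For comparison, Shelah and Usvyatsov \cite{SU} proved that the class of all groups has SOP$_3$ and is NSOP$_4$. Their argument, like that of \cite{DMRS}, uses amalgamation, which is unavailable in a general variety. We instead build cycles in quotients of subgroups of finite powers of a given group. The combinatorics is inspired by the Nullstellensatz degree bound of Buss and Pitassi for the induction principle \cite{BP}, and by its interpretation through reversible pebbling \cite{RMNR}.

Section \ref{sec:lower} shows that these results are sharp. For every $c\geq3$ there is a variety $\Wv_c$, generated by a finite group of class $c$, which has SOP$_{2^{c-1}}$ (Theorem \ref{thm:optimal}). Moreover, one cannot keep the law $x^p=1$ when $3\leq p\leq c$: both NSOP$_4$ and $c$-dependence then fail (Theorem \ref{thm:exponent}). For fixed $p\geq5$, the least $n$ such that $\Bv_{c,p}$ is NSOP$_n$ even grows exponentially with $c$ (Theorem \ref{thm:growth}). The picture for $c\geq 3$ is as follows, where the first row is the theorem of \cite{DMRS}.

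\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Variety & Strong order properties & Independence properties\\ \hline
$\Bv_{c,p}$, $c<p$ & SOP$_3$, NSOP$_4$ & IP$_{c-1}$, NIP$_c$\\ \hline
$\Dv_{c,p}$, any $p$ & SOP$_3$, NSOP$_4$ & IP$_{c-1}$, NIP$_c$\\ \hline
Exponent $3$ & SOP$_4$, NSOP$_5$ & IP$_k$ for all $k$\\ \hline
$\Bv_{c,p}$, $5\leq p\leq c$ & SOP$_4$, NSOP$_{2^{c-1}+1}$ & IP$_k$ for all $k$\\ \hline
$\Wv_c$ & SOP$_{2^{c-1}}$, NSOP$_{2^{c-1}+1}$ & IP$_k$ for all $k$\\ \hline
\end{tabular}
\end{center}

In the last two rows we do not claim that a model companion exists, and the upper bounds refer to existential formulas. In the fourth row we do not determine the exact level. The third row gives a strictly NSOP$_5$ theory of pure groups which arises without any coding. By contrast, the strictly NSOP$_n$ fields of \cite{Ram} are obtained by coding graphs.

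\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$ and $[a,b]=a^{-1}b^{-1}ab$. Longer commutators are left-normed, and $(\gamma_i(G))_{i\geq 1}$ is the lower central series of $G$. Let $H$ be a group and $X$ a finite set. For $h\in H$ and $f\in\Z^X$, let $h^f\in H^X$ be the function $x\mapsto h^{f(x)}$. We identify $H$ with the constant functions, and subsets of $X$ with their indicator functions. Thus
\begin{equation}\label{eq:sets}
[g^e,h^f]=[g,h]^{e\cap f}\qquad(e,f\subseteq X).
\end{equation}

\subsection{Chains, cycles and varieties}

\begin{definition}
A \emph{chain} for a formula $\varphi(x,y)$ is a sequence $(a_i)$ of tuples with $\varphi(a_i,a_j)$ for all $i<j$. An \emph{$n$-cycle} is a family $(a_v)_{v\in\Z/n}$ with $\varphi(a_v,a_{v+1})$ for all $v$. For $n\geq3$, the formula has \emph{SOP$_n$} in a structure $M$ if it has arbitrarily long finite chains in $M$ and no $n$-cycle in $M$. A variety of groups $\V$ is \emph{NSOP$_n$} if no existential formula has SOP$_n$ in an existentially closed group of $\V$.
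\end{definition}

If $\V$ has a model companion, then $\V$ is NSOP$_n$ exactly when that theory is NSOP$_n$ in the usual sense. We call $M\in\V$ \emph{rich} if every finite group in $\V$ embeds in $M$. Existentially closed groups are rich, as one sees from the extensions $M\leq M\times H$. In our examples the parameters of a formula will vary with the length of the chain. This is harmless, since we may append them to the tuples and require in $\varphi$ that they agree.

A formula $\varphi(x_0,\ldots,x_k)$ has \emph{IP$_k$} if, for each $N$, there are tuples $a_{j,i}$ such that every subset of $[N]^k$ has the form $\{(i_1,\ldots,i_k):\varphi(b,a_{1,i_1},\ldots,a_{k,i_k})\}$ for some $b$. It has \emph{FOP$_k$} if this holds for the subsets $\{i_k\leq f(i_1,\ldots,i_{k-1})\}$, where $f:[N]^{k-1}\to[N]$ is arbitrary. A theory is \emph{$k$-dependent} (NIP$_k$) if no formula has IP$_k$, and \emph{NFOP$_k$} if no formula has FOP$_k$. Clearly NFOP$_k$ implies NIP$_k$.

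\begin{fact}[\cite{ACT}]\label{fact:boolean}
The formulas $\varphi(x_0,\ldots,x_k)$ without FOP$_k$ are closed under Boolean combinations.
\end{fact}

\begin{lemma}\label{lem:IP}
Suppose that for every finite set $X$ there are tuples $b_j(e)$, for $0\leq j\leq k$ and $e\subseteq X$, such that $\varphi(b_0(e_0),\ldots,b_k(e_k))$ holds if and only if $\bigcap_je_j=\emptyset$. Then $\varphi$ has IP$_k$.
\end{lemma}

\begin{proof}
Take $X=[N]^k$, let $e_j$ be the set of points with $j$th coordinate $i_j$ for $j\geq1$, and let $e_0$ be the complement of the desired subset.
\end{proof}

\subsection{Restricted Lazard groups}

Fix a prime $p$ and an integer $c\geq1$.

\begin{definition}
A \emph{Lazard group} is a group $A$ with predicates for subgroups $A=P_1\geq\cdots\geq P_{c+1}=1$ such that $[P_i,P_j]\leq P_{i+j}$, where $P_i=1$ for $i>c$. It is \emph{restricted} if $x^p\in P_{pi}$ for all $i$ and all $x\in P_i$.
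\end{definition}

Such a series is also known as an $N_p$-series. The fastest descending one is the Zassenhaus series $D_n(A)=\prod_{ip^j\geq n}\gamma_i(A)^{p^j}$ \cite{Laz}. Hence the groups underlying restricted Lazard groups are exactly the members of $\Dv_{c,p}$. They have bounded class and exponent, so they are uniformly locally finite $p$-groups. For $p>c$, a Lazard group is restricted if and only if it has exponent $p$.

Units $g,h$ of an associative $\F_p$-algebra satisfy
\begin{equation}\label{eq:units}
gh-hg=hg([g,h]-1),\qquad (g-1)^p=g^p-1.
\end{equation}
So if $\mathfrak n$ is an $\F_p$-algebra with $\mathfrak n^{c+1}=0$, then $1+\mathfrak n$ is a restricted Lazard group with $P_i=1+\mathfrak n^i$. This applies to the unitriangular groups $\mathrm{UT}_m(\F_p)$ with $m\leq c+1$.

Let $A$ be a restricted Lazard group. The \emph{level} $\lev(a)$ of $a\neq1$ is the largest $i$ with $a\in P_i$, and the \emph{leading term} of $a$ is then $aP_{i+1}$. It lies in the graded $\F_p$-vector space $\gr A=\bigoplus_iP_i/P_{i+1}$. A \emph{basis} of $A$ is a family of elements whose leading terms form a basis of $\gr A$. Subgroups $C\leq A$ carry the induced series, so that $\gr C\subseteq\gr A$.

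\subsection{Group algebras}

Let $F_n(A)\subseteq\F_pA$ be the span of the products $(g_1-1)\cdots(g_r-1)$ with $r\geq0$ and $\sum\lev(g_i)\geq n$. Given a linearly ordered basis of $A$, a \emph{monomial} is a product $(x_1-1)^{e_1}\cdots(x_r-1)^{e_r}$ with $x_1<\cdots<x_r$ in the basis and $0<e_i<p$. Its \emph{weight} is $\sum e_i\lev(x_i)$. The next lemma is due to Jennings \cite{Jen} and Lazard \cite{Laz}. We recall the proof because we need arbitrary orders and infinite groups.

\begin{lemma}\label{lem:jennings}
The monomials of weight at least $n$ form a linear basis of $F_n(A)$. Moreover $A\cap(1+F_n(A))=P_n(A)$ for $n\geq 1$.
\end{lemma}

\begin{proof}
Assume first that $A$ is finite. The map $g\mapsto g-1$ induces a linear map from $\gr A$ to the algebra $\bigoplus_nF_n/F_{n+1}$, and its image generates this algebra. By \eqref{eq:units}, the image is closed under commutators and under $p$th powers of homogeneous elements. Reordering factors therefore shows that the monomials of weight $n$ span $F_n/F_{n+1}$. The augmentation ideal of a finite $p$-group is nilpotent, so $F_n=0$ for large $n$. Thus the monomials of weight at least $n$ span $F_n$. There are $|A|$ monomials in all, so they are linearly independent. If $\lev(g)=l$, then modulo $F_{l+1}$ the element $g-1$ is a nonzero combination of monomials $x-1$ of weight $l$. This gives the last assertion.

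For the general case, it suffices to show that each finite subgroup $A_0$ lies in a finite subgroup which has a subset of the given basis as a basis. For $l=1,\ldots,c$ in turn, enlarge $A_0$ by finitely many basis elements of level $l$ whose leading terms span a space containing $\gr_lA_0$. These elements lie in $P_l$ and are central modulo $P_{l+1}$. So the step does not change $\gr_iA_0$ for $i<l$, and afterwards their leading terms form a basis of $\gr_lA_0$.
\end{proof}

\begin{fact}[{\cite{Cohn}; see also \cite[\S2]{LMW}}]\label{fact:cohn}
Let $R_1,R_2$ be algebras over a field with a common subalgebra $R$. Suppose that $R_i$ is a free left $R$-module with basis $\{1\}\sqcup T_i$. Then the coproduct of $R_1$ and $R_2$ over $R$ is a free left $R$-module on the products $t_1\cdots t_r$, $r\geq0$, whose factors come alternately from $T_1$ and $T_2$.
\end{fact}

\section{Free amalgamation of restricted Lazard groups}\label{sec:amalgam}

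\subsection{The construction}

Homomorphisms of Lazard groups are required to send each $P_i$ into $P_i$. The following is free amalgamation in the sense of Baudisch \cite{Bau}.

\begin{theorem}\label{thm:amalgam}
Let $A,B$ be restricted Lazard groups with a common substructure $C$. There is a restricted Lazard group $S=A\otimes_CB$, containing $A$ and $B$ as substructures, such that:
\begin{enumerate}
\item $S=\vect{A,B}$ and $A\cap B=C$;
\item any homomorphisms from $A$ and $B$ to a restricted Lazard group $D$ which agree on $C$ extend to a homomorphism $S\to D$;
\item if $A'\leq A$, $B'\leq B$ and $C'\leq A'\cap B'$ satisfy
\[\gr A'\cap\gr C=\gr C'=\gr B'\cap\gr C,\]
then the natural map $A'\otimes_{C'}B'\to S$ is an embedding.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend an ordered basis of $C$ to ordered bases of $A$ and $B$, putting the new elements last. Let $T_A$ and $T_B$ be the sets of nonempty monomials in the new elements. By Lemma \ref{lem:jennings}, $\F_pA$ is a free left $\F_pC$-module on $\{1\}\sqcup T_A$, and similarly for $B$. Let $\Pi=A*_CB$ be the amalgamated product of groups. Its group algebra is the coproduct of $\F_pA$ and $\F_pB$ over $\F_pC$. By Fact \ref{fact:cohn}, it has a linear basis consisting of the \emph{words}
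\[m\,t_1\cdots t_r,\]
where $m$ is a monomial of $C$ and the $t_i$ come alternately from $T_A$ and $T_B$. The weight of a word is the sum of the weights of its factors. Let $F_n$ be the span of the words of weight at least $n$.

Each word is the product of a monomial $a$ of $A$ and an alternating product which is empty or begins in $T_B$. To multiply it on the left by $u\in F_i(A)$, we need only expand $ua$ in monomials of $A$. Hence $F_i(A)F_n\subseteq F_{i+n}$. The same holds for $B$, and multiplying by the factors of a word one at a time gives $F_iF_n\subseteq F_{i+n}$. In particular each $F_n$ is an ideal.

Put $P_n(\Pi)=\Pi\cap(1+F_n)$. Then $P_1(\Pi)=\Pi$, and by \eqref{eq:units} the quotient $S=\Pi/P_{c+1}(\Pi)$ is a restricted Lazard group. Since $F_n\cap\F_pA=F_n(A)$, Lemma \ref{lem:jennings} shows that $A\to S$ is an embedding. So is $B\to S$.

(1) Suppose that $a\in A\setminus C$ and $b\in B$ have the same image in $S$, so that $a-b\in F_{c+1}$. Multiplying both by an element of $C$, we may assume that $l=\lev(a)$ is maximal in the coset $Ca$. The leading term of $a$ is then outside $\gr C$. So the expansion of $a$ involves a word $x-1\in T_A$ of weight $l\leq c$. This word does not occur in the expansion of $b$, a contradiction.

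(2) The induced map $\F_p\Pi\to\F_pD$ sends $F_n$ into $F_n(D)$. By Lemma \ref{lem:jennings} it sends $P_n(\Pi)$ into $P_n(D)$.

(3) Choose a basis of $C'$ and extend it to bases of $C$, $A'$ and $B'$. By hypothesis, the union of the bases of $C$ and $A'$ extends to a basis of $A$, and likewise for $B$. With compatible orders, the words for $\Pi'=A'*_{C'}B'$ map to distinct words for $\Pi$ of the same weights. Hence the preimage of $P_n(\Pi)$ in $\Pi'$ is $P_n(\Pi')$. By (1) and (2), the amalgams do not depend on these choices.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:companion}
For all $c$ and $p$, the finite restricted Lazard groups form a Fra\"iss\'e class. The theory $T_{c,p}$ of its limit is $\aleph_0$-categorical and eliminates quantifiers. Its reduct to the language of groups is the model companion of $\Dv_{c,p}$.
\end{theorem}

\begin{proof}
The first two assertions follow from Theorem \ref{thm:amalgam}, uniform local finiteness and Fra\"iss\'e's theorem. By compactness, every restricted Lazard group embeds in a model of $T_{c,p}$. It remains to define each $P_l$, $l\leq c$, both universally and existentially in the language of groups.

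Let $\lev(a)=i<c$, and let $\vect b$ be a group of order $p$ with $\lev(b)=1$. In the construction of $\vect a\otimes_1\vect b$, the element $ab-ba=(a-1)(b-1)-(b-1)(a-1)$ is a difference of distinct words of weight $i+1$. So $\lev([a,b])=i+1$, and such a $b$ exists in the limit. Iterating, we find that $P_l$ is defined by $\forall\bar y\,[x,y_1,\ldots,y_{c+1-l}]=1$.

Call $g$ \emph{$l$-generic} if $\lev(g^{p^j})=p^jl$ whenever $p^jl\leq c$. All $l$-generic elements have the same quantifier-free type. In the free associative algebra on $\xi_1,\ldots,\xi_l$, truncated above degree $c$, the group commutator $[1+\xi_1,\ldots,1+\xi_l]$ is $l$-generic by \eqref{eq:units}. Hence every $l$-generic element of the limit is a commutator of length $l$. Given $a\in P_l$, embed $\vect a\times\vect g$ in the limit over $a$, with $g$ an $l$-generic element. Then $ag$ and $g^{-1}$ are $l$-generic. So $P_l$ is the set of products of two commutators of length $l$.
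\end{proof}

\section{Neostability properties of the generic restricted Lazard group}\label{sec:neo}

The results of this section hold for every prime $p$. Since the predicates are definable, they apply equally to the model companion of $\Dv_{c,p}$.

\subsection{SOP$_3$}

As in \cite{DMRS}, the obstruction to $3$-cycles is the Jacobi identity.

\begin{theorem}
If $c\geq3$, then $T_{c,p}$ has SOP$_3$.
\end{theorem}

\begin{proof}
Let $\varphi(vxy,v'x'y')$ be the following formula, with parameter $t$:
\[[v,x']=1\ \wedge\ [v',y]=1\ \wedge\ [y',x]=[t,x]\ \wedge\ [v,t,x']\notin P_4.\]
Let $h_s=1+E_{s,s+1}\in\mathrm{UT}_4(\F_p)$. By \eqref{eq:sets}, the tuples $(h_1^{\{i\}},h_3^{[i]},h_2^{[i]})$ form a chain in $\mathrm{UT}_4(\F_p)^{[N]}$, with $t=h_2$.

Suppose that $(v_ix_iy_i)_{i\in\Z/3}$ is a cycle. Since $[v_2,x_0]=1$, we have $[v_2,y,x_0]\equiv[v_2,[y,x_0]]$ modulo $P_4$ for every $y$. Therefore
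\[[v_2,t,x_0]\equiv[v_2,[t,x_0]]=[v_2,[y_1,x_0]]\equiv[v_2,y_1,x_0]=1,\]
contrary to $\varphi(v_2x_2y_2,v_0x_0y_0)$.
\end{proof}

\subsection{NSOP$_4$}

We use the symmetry of the free amalgam, as in \cite{SU,Con,DMRS}.

\begin{theorem}\label{thm:NSOP4}
The theory $T_{c,p}$ is NSOP$_4$.
\end{theorem}

\begin{proof}
Suppose that $\varphi$ has arbitrarily long chains. In a monster model, take an indiscernible chain $(a_i)_{i<\omega+3}$. Put $E=\vect{a_i:i<\omega}$, $b_j=a_{\omega+j}$ and $A_j=\vect{E,b_j}$.

We claim that $\gr A_i\cap\gr A_j=\gr E$ for $i<j$. Suppose that the values of two words $s(b_i,e)$ and $t(b_j,e)$, with $e$ from $E$, have the same leading term. By indiscernibility, $s(a_m,e)\in E$ has this leading term too for all large $m<\omega$. This proves the claim.

Form $S=\vect{A_0,A_1}\otimes_{A_1}\vect{A_1,A_2}$. By Theorem \ref{thm:amalgam}(3), the subgroup of $S$ generated by $A_0$ and $A_2$ is $A_0\otimes_EA_2$. By the universal property, it has an automorphism exchanging $b_0$ and $b_2$. Embed $S$ in the monster model and let $b_j'$ be the image of $b_j$. Quantifier elimination gives $\varphi(b_0',b_1')$, $\varphi(b_1',b_2')$, and an automorphism $\sigma$ exchanging $b_0'$ and $b_2'$. Then $b_0',b_1',b_2',\sigma(b_1')$ is a $4$-cycle.
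\end{proof}

\subsection{$c$-dependence}

We replace the composition lemma by a form of the uniqueness of corner completion for Host--Kra cubes \cite{HK}.

\begin{lemma}\label{lem:box}
In a Lazard group, restricted or not, no quantifier-free formula has FOP$_c$.
\end{lemma}

\begin{proof}
Let $w(x_0,\ldots,x_c)$ be a word, and let $b_j^0$ and $b_j^1=b_j^0d_j$ be tuples in a group of class at most $c$. We claim that if all but one of the $2^{c+1}$ values $w(b_0^{\epsilon_0},\ldots,b_c^{\epsilon_c})$ are trivial, then so is the last.

Work in the free group on the entries of the $b_j^0$ and $d_j$, and let $\pi_j$ be the retraction killing $d_j$. Starting from $w(b_0^1,\ldots,b_c^1)$, apply $g\mapsto g\,\pi_j(g)^{-1}$ for $j=0,\ldots,c$ in turn. The result is a product in which each of the $2^{c+1}$ values occurs once, with exponent $\pm1$. It is killed by every $\pi_j$, so each nonconstant monomial in its Magnus expansion involves a letter from every $d_j$. By Magnus's theorem it lies in $\gamma_{c+1}$, which proves the claim.

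Applying the claim modulo $P_i$, we see that an atomic formula $w\in P_i$ cannot fail at exactly one corner of such a box. A formula with FOP$_c$ can: take $N=2$, the constant function $2$, and the function which differs from it only at $(1,\ldots,1)$. Now use Fact \ref{fact:boolean}.
\end{proof}

\begin{theorem}\label{thm:dep}
The theory $T_{c,p}$ is NFOP$_c$, and hence $c$-dependent. If $c\geq2$, it has IP$_{c-1}$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:box} and quantifier elimination. For the second, let $h_s=1+E_{s,s+1}\in\mathrm{UT}_{c+1}(\F_p)$. In $\mathrm{UT}_{c+1}(\F_p)^X$ we have $[h_1^{e_1},\ldots,h_c^{e_c}]=1$ if and only if $\bigcap_se_s=\emptyset$. Apply Lemma \ref{lem:IP}.
\end{proof}

\section{Cycles in arbitrary nilpotent varieties}\label{sec:cycles}

\subsection{Stages of the construction}

This section proves the following.

\begin{theorem}\label{thm:upper}
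Let $c\geq2$ and $n>2^{c-1}$. Let $G$ be a group of class at most $c$, and let $\varphi(x,y)$ be an existential formula, with parameters, which has arbitrarily long chains in $G$. Then $\varphi$ has an $n$-cycle in an extension of $G$ belonging to the variety generated by $G$. In particular, every variety of groups of class at most $c$ is NSOP$_{2^{c-1}+1}$.
\end{theorem}

Any placement of the vertices of a cycle along a chain reverses some edge. In Stage I we construct a signed measure on placements for which no reversal can be detected by looking at $c-1$ edges. In Stage II we work with $G$-valued functions of the placement and factor out the errors caused by reversed edges. The signed measure shows that the required inequations survive.

\subsection{Stage I - A signed measure}

Fix $k\geq1$ and $n>2^k$. The \emph{vertices} are the elements of $\Z/n$, and the \emph{edges} are the pairs $(v,v+1)$. A \emph{section} is a map $\alpha:\Z/n\to\{0,1,2,\ldots\}$ with $\alpha(v)\equiv v\pmod n$ for all $v$. Its \emph{support} is $\{v:\alpha(v)\geq n\}$. It \emph{reverses} the edge $(v,v+1)$ if $\alpha(v)>\alpha(v+1)$.

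Let $\Omega$ be the finite set of sections with all values below $6n$. An \emph{edge set} is a subset of $\Omega$ defined by a condition on $(\omega(v),\omega(v+1))$ for a single $v$. It is \emph{bad} if all its members reverse $(v,v+1)$. Let $J_m\leq\Z^\Omega$ be spanned by the intersections of $m$ edge sets of which at least one is bad. Note that $J_m\subseteq J_{m+1}$.

\begin{proposition}\label{prop:measure}
Each $J_m$ is a direct summand of $\Z^\Omega$. There is a homomorphism $E:\Z^\Omega\to\Z$ which vanishes on $J_k$ and satisfies $E(f)=f(2n,2n+1)$ for every function $f=f(\omega(0),\omega(1))$.
\end{proposition}

For a section $\alpha$, let $y_\alpha$ be the indicator function of $\{\omega\in\Omega:\omega\geq\alpha\}$. The $y_\alpha$ with $\alpha\in\Omega$ form a basis of $\Z^\Omega$, the others are zero, and $y_\alpha y_\beta=y_{\max(\alpha,\beta)}$.

\begin{lemma}\label{lem:generators}
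The group $J_m$ is spanned by differences $y_\alpha-y_\beta$ such that, for some $v$:
\begin{enumerate}
\item[(a)] $\alpha$ and $\beta$ agree except at $v+1$, where both are at most $\alpha(v)+1$;
\item[(b)] the part of the support of $\alpha$ outside $\{v,v+1\}$ is covered by $m-1$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions of $(\omega(v),\omega(v+1))$ are spanned by the $y_\gamma$ with $\gamma$ supported in $\{v,v+1\}$. The bad edge sets at this edge have the same span as the sets $\{\omega(v)\geq i,\ \omega(v+1)=j\}$ with $j<i$, $i\equiv v$ and $j\equiv v+1$. Such a set equals $y_\alpha-y_\beta$, where $\alpha,\beta$ are supported in $\{v,v+1\}$ and take the values $(i,j)$ and $(i,j+n)$ there. Here $j+n\leq i+1$. Multiplying by $y_\gamma$, with the support of $\gamma$ covered by $m-1$ edges, gives zero if $\gamma(v+1)>j$. Otherwise it gives a difference satisfying (a) and (b).
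\end{proof}

We now look for an invariant which does not distinguish such $\alpha$ and $\beta$. For integers $a,b$, write $a\to_rb$ if there is $t\in[r]$ with $b\equiv a+t\pmod n$ and $b\leq a+t$. Then $a\to_rb\to_{r}b'$ implies $a\to_{2r}b'$. Let $U$ be a set of at most $k$ integers, all at least $n$. Put
\[r(U)=2^{k+1-|U|},\qquad \hgt(U)=\max(U\cup\{n-1\}).\]
We may \emph{delete} $b$ from $U$ if $a\to_{r(U)}b$ for some \emph{witness} $a\in(U\setminus\{b\})\cup\{0,\ldots,n-1\}$.

\begin{lemma}\label{lem:normal}
All maximal sequences of deletions starting from $U$ end in the same set $U^*$, and $\hgt(U^*)>\hgt(U)-2n$.
\end{lemma}

\begin{proof}
Suppose that distinct $b,b'$ can be deleted from $U$, with witnesses $a,a'$. Since $2r(U)\leq2^k<n$, the congruences rule out having both $a=b'$ and $a'=b$. After deleting $b$, the range $r$ doubles. So $b'$ can still be deleted, with witness $a'$ if $a'\neq b$, and with witness $a$ otherwise. By symmetry, both deletions can be continued to $U\setminus\{b,b'\}$. Uniqueness follows by induction on $|U|$.

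A deletion from $U$ lowers the height by at most $r(U)$. The total loss is therefore at most $2+4+\cdots+2^k<2n$.
\end{proof}

Call an edge $(v,v+1)$ \emph{steep} for $\alpha$ if $\alpha(v+1)>\alpha(v)+1$. A vertex is a \emph{peak} if the edge entering it is steep and the edge leaving it is not. Peaks lie in the support, and no two are adjacent. Walking backwards one edge at a time, we see that if the edge leaving $v$ is not steep and none of $v,v-1,\ldots,v-s+1$ is a peak, then
\begin{equation}\label{eq:walk}
\alpha(v)\leq\alpha(v-s)+s.
\end{equation}
Let $U_\alpha$ be the set of values of $\alpha$ at its peaks. Call $\alpha$ \emph{small} if its support is covered by $k$ edges. In that case $|U_\alpha|\leq k$.

\begin{lemma}\label{lem:invariant}
If $\alpha,\beta$ satisfy \textup{(a)} and \textup{(b)} with $m=k$, then $U_\alpha^*=U_\beta^*$.
\end{lemma}

\begin{proof}
Both sections are small, and $(v,v+1)$ is steep for neither. So $v+1$ is a peak of neither, and the only vertex that can be a peak of just one of them is $v+2$. We may assume that it is a peak of $\alpha$ and not of $\beta$. Put $b=\alpha(v+2)$ and $\mu=|U_\alpha|\geq 1$. Then $U_\beta=U_\alpha\setminus\{b\}$ and $b\leq\beta(v+1)+1\leq\alpha(v)+2$. We show that $b$ can be deleted from $U_\alpha$.

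Let $s\geq0$ be least such that $v-s$ is a peak of $\alpha$ or lies outside its support. Then $s\leq n-2$, and $\alpha(v-s)\to_{s+2}b$ by \eqref{eq:walk}. We claim that $s\leq2(k-\mu)$. This is clear if $s=0$. Otherwise the $\mu$ peaks lie outside $\{v,v+1\}$. So do the vertices $v-j$ with $1\leq j\leq s-2$, which belong to the support. An edge containing a peak contains no other peak and none of these vertices. Hence (b) gives $\mu+(s-2)/2\leq k-1$, which is the claim. It follows that
\[s+2\leq2(k+1-\mu)\leq2^{k+1-\mu}=r(U_\alpha)<n.\]
In particular $v-s\neq v+2$, and $\alpha(v-s)$ is a witness for deleting $b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:measure}]
By Lemma \ref{lem:generators}, $J_m$ is spanned by basis vectors and differences of basis vectors. So $\Z^\Omega/J_m$ is free, and $J_m$ is a direct summand.

Put $\chi(\alpha)=1$ if $\alpha$ is small and $\hgt(U_\alpha^*)\leq2n+1$, and $\chi(\alpha)=0$ otherwise. We check that $\chi(\alpha)=0$ for small $\alpha\notin\Omega$. Choose $v$ with $\alpha(v)\geq6n$ maximal, so that the edge leaving $v$ is not steep. As $2k<n$, some vertex lies outside the support. Let $s<n$ be least such that $v-s$ is a peak or lies outside the support. By \eqref{eq:walk}, $\alpha(v-s)>5n$, so $v-s$ is a peak. Lemma \ref{lem:normal} now gives $\hgt(U_\alpha^*)>3n$.

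There is thus a homomorphism $E$ with $E(y_\alpha)=\chi(\alpha)$ for every section $\alpha$. It vanishes on $J_k$ by Lemmas \ref{lem:generators} and \ref{lem:invariant}. Finally, let $\alpha$ be supported in $\{0,1\}$, with $\alpha(0)=i$ and $\alpha(1)=j$. If $i\leq2n$ and $j\leq2n+1$, then $\chi(\alpha)=1$. Otherwise $U_\alpha$ is $\{j\}$ if $j>i+1$, and $\{i\}$ if not. In both cases its element is at least $3n$ and cannot be deleted, so $\chi(\alpha)=0$. Hence $E(y_\alpha)=y_\alpha(2n,2n+1)$, as required.
\end{proof}

\subsection{Stage II - The extension}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We use Stage I with $k=c-1$, and write $\gamma_l=\gamma_l(G)$. Let $\varphi$ be $\exists z\,\theta(x,y,z)$ with $\theta$ quantifier-free. By Ramsey's theorem, after replacing $\theta$ by a disjunct of its disjunctive normal form, we may assume the following:
\begin{itemize}
\item $\theta$ is a conjunction of equations $r=1$ and inequations $w\neq1$;
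\item $\theta(a_i,a_j,z_{ij})$ holds for $-1\leq i<j\leq6n$;
\item for each $w$ there is $l$ with $w(a_i,a_j,z_{ij})\in\gamma_l\setminus\gamma_{l+1}$ for all these $i<j$.
\end{itemize}
For $0\leq j<i<6n$, define $z_{ij}=z_{i,6n}\,z_{-1,6n}^{-1}\,z_{-1,j}$ coordinatewise. Words with parameters are affine maps modulo $\gamma_2$. So for each equation $r=1$ of $\theta$ we have, modulo $\gamma_2$,
\begin{equation}\label{eq:affine}
r(a_i,a_j,z_{ij})\equiv r(a_i,a_{6n},z_{i,6n})\,r(a_{-1},a_{6n},z_{-1,6n})^{-1}\,r(a_{-1},a_j,z_{-1,j})=1.
\end{equation}

Let $\Gamma\leq G^\Omega$ be generated by the $g^S$ with $g\in G$ and $S$ an edge set. It contains $G$ and the entries of the tuples
\[\mathbf a_v(\omega)=a_{\omega(v)},\qquad\mathbf z_v(\omega)=z_{\omega(v),\omega(v+1)}.\]
For $l\geq2$, let $N_l\leq G^\Omega$ be generated by the $g^S$ such that, for some $m\geq l$, we have $g\in\gamma_m$ and $S$ is an intersection of $m-1$ edge sets, at least one of them bad. By \eqref{eq:sets}, both $\Gamma$ and $N_2$ normalize each $N_l$, and $[N_l,N_2]\leq N_{l+1}$. Put $Q=\Gamma N_2/N_2$. This group lies in the variety generated by $G$.

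The function $r(\mathbf a_v,\mathbf a_{v+1},\mathbf z_v)$ depends on a single edge, is trivial unless that edge is reversed, and takes values in $\gamma_2$ by \eqref{eq:affine}. So it lies in $N_2$. Thus the equations of $\theta$ hold in $Q$ along every edge.

\medskip\noindent\textbf{Claim 1.} For $l\geq2$ we have $N_2\cap\gamma_l^\Omega=N_l$. The image of $N_l$ in $(\gamma_l/\gamma_{l+1})^\Omega=(\gamma_l/\gamma_{l+1})\otimes\Z^\Omega$ is $(\gamma_l/\gamma_{l+1})\otimes J_{l-1}$.

\smallskip\noindent\emph{Proof of Claim.} Consider the map $(g,f)\mapsto g^f$ from $\gamma_l\times J_{l-1}$ to the abelian group $N_l/N_{l+1}$. It is a homomorphism in $f$. It is a homomorphism in $g$ when $f$ is one of the indicator functions spanning $J_{l-1}$, and hence for all $f$. It is trivial when $g\in\gamma_{l+1}$. We obtain homomorphisms
\[(\gamma_l/\gamma_{l+1})\otimes J_{l-1}\twoheadrightarrow N_l/N_{l+1}\longrightarrow(\gamma_l/\gamma_{l+1})\otimes\Z^\Omega.\]
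The composite is injective because $J_{l-1}$ is a direct summand. So the second map is injective, that is, $N_l\cap\gamma_{l+1}^\Omega=N_{l+1}$. The claim follows by induction on $l$.

\medskip\noindent\textbf{Claim 2.} Suppose that $F\in G^\Omega$ depends only on $(\omega(0),\omega(1))$, and that $F(\omega)\in\gamma_l\setminus\gamma_{l+1}$ whenever $\omega(0)<\omega(1)$. Then $F\notin N_2$.

\smallskip\noindent\emph{Proof of Claim.} Suppose that $F\in N_2$. Then all values of $F$ lie in $\gamma_2$, so $2\leq l\leq c$. Multiplying by generators of $N_2$, we may assume that $F(\omega)=1$ whenever $\omega(0)>\omega(1)$. By Claim 1, the image of $F$ in $(\gamma_l/\gamma_{l+1})\otimes\Z^\Omega$ lies in $(\gamma_l/\gamma_{l+1})\otimes J_{l-1}$. It is therefore killed by $1\otimes E$. But by Proposition \ref{prop:measure}, $1\otimes E$ sends it to $F(2n,2n+1)\gamma_{l+1}$, which is nontrivial. This proves the claim.

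\medskip
Applied to constant functions, Claim 2 shows that $G$ embeds in $Q$. Applied to $w(\mathbf a_0,\mathbf a_1,\mathbf z_0)$, it shows that the inequations of $\theta$ hold in $Q$ along the edge $(0,1)$. Embed $G$ diagonally in $Q^{\Z/n}$ and consider the tuples $(\mathbf a_{v+j})_{j\in\Z/n}$, with witnesses $(\mathbf z_{v+j})_{j\in\Z/n}$. Along each edge, the equations hold in all coordinates and the inequations hold in at least one. So these tuples form an $n$-cycle. If $G$ is existentially closed in a variety, it then contains an $n$-cycle itself.
\end{proof}

Mutchnik \cite{Mut} proved that NSOP$_1$ equals NSOP$_2$, and a recent preprint of Chernikov \cite{Che} proves that NSOP$_2$ equals NSOP$_3$. With these results, which we use nowhere else, the case $c=2$ extends the NSOP$_1$ theorem of \cite{DMRS} from odd prime exponent to every finite exponent.

\begin{corollary}
The model companions of Saracino and Wood \cite{SW}, for groups of class at most $2$ and any fixed finite exponent, are NSOP$_3$ and hence NSOP$_1$. The same holds for $T_{2,2}$.
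\end{corollary}

\section{Optimality and groups of small exponent}\label{sec:lower}

\subsection{A criterion}

Let $\tau(x_1,\ldots,x_d;z)$ be a word, and let $\rho_s(x;z)$, for $s\in[d]$, be words with $\rho_s(1;z)=1$. Given parameters $z$, call $x$ \emph{$s$-admissible} if $\rho_s(x;z)=1$. Call $(x_1,\ldots,x_d)$ \emph{admissible} if each $x_s$ is $s$-admissible.

\begin{definition}
The word $\tau$ is \emph{balanced} in a variety $\V$ if the following holds in every group of $\V$, for all $z$ and all $s\neq t$. On admissible tuples, $\tau$ depends on the pair $(x_s,x_t)$ only through $[x_s,x_t]$, and $\tau=1$ when $[x_s,x_t]=1$.
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $d\geq3$ and let $\tau$ be balanced in $\V$. Suppose that $\tau(h_1,\ldots,h_d;z)\neq1$ for some admissible tuple in a finite group $H\in\V$. Then in every rich $M\in\V$ some quantifier-free formula has SOP$_{2^{d-1}}$, and for every $k$ some existential formula has IP$_k$.
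\end{proposition}

\begin{proof}
We suppress $z$. For $d$-tuples $x,y,x',y'$, let $\varphi(xy,x'y')$ say that $x_s,y_s,h_s$ are $s$-admissible for each $s$, that $\tau(y_1,h_2,\ldots,h_d)\neq1$, and that for $s\neq t$
\[[x_s,x_t']=[x_s,h_t],\qquad[y_s,x_t']=[y_s,h_t],\qquad[x_s,y_t']=1.\]
By \eqref{eq:sets}, the tuples with $x_s=h_s^{[i]}$ and $y_s=h_s^{\{i\}}$, for $i\in[N]$, form a chain in $H^{[N]}\leq M$.

Suppose that $(x(i)y(i))_i$ is a cycle of length $2^{d-1}$. Consider values of $\tau$ in which the $s$th argument is $h_s$, $x(i)_s$ or $y(i)_s$, with $i$ depending on $s$. We say accordingly that slot $s$ is \emph{empty}, \emph{holds $x(i)$} or \emph{holds $y(i)$}. We claim that if $j=i+2^r$ and at least $r$ slots are empty, then:
\begin{enumerate}
\item if one slot holds $x(i)$ or $y(i)$ and another holds $x(j)$, then emptying the latter does not change $\tau$;
\item if one slot holds $x(i)$ and another holds $y(j)$, then $\tau=1$.
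\end{enumerate}
For $r=0$ this follows from $\varphi$, since $\tau$ is balanced. For $r>0$, put $m=i+2^{r-1}$. By (1) for $r-1$, we may put $x(m)$ in an empty slot without changing $\tau$. At least $r-1$ slots are still empty. In case (2), the claim for $m$ and $j$ gives $\tau=1$. In case (1), it allows us to remove $x(j)$, after which we remove $x(m)$ again.

Take $r=d-2$ and $j=2^{d-2}$. By (1),
\[\tau(y(0)_1,x(j)_2,h_3,\ldots,h_d)=\tau(y(0)_1,h_2,\ldots,h_d)\neq1.\]
But $j+2^{d-2}=0$ on the cycle, so the left-hand side is trivial by (2). Thus $\varphi$ has SOP$_{2^{d-1}}$.

Next let $\psi(x_0,\ldots,x_k)$ say that there are $3$-admissible $y_0,\ldots,y_{k+1}$ with
\[y_0=h_3,\qquad y_{k+1}=1,\qquad[x_j,y_j]=[h_2,y_{j+1}]\quad(0\leq j\leq k).\]
In $H^X\leq M$, take $x_j=h_2^{e_j}$ and put $f=\bigcap_je_j$. If $f=\emptyset$, then $\psi$ holds, with $y_j=h_3^{e_0\cap\cdots\cap e_{j-1}}$. Conversely, suppose that $\psi$ holds with arbitrary witnesses in $M$. Write $\sigma(x,y)=\tau(h_1^f,x,y,h_4,\ldots,h_d)$. Since $[h_1^f,x_j]=[h_1^f,h_2]$, we have
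\[\sigma(h_2,y_j)=\sigma(x_j,y_j)=\sigma(h_2,y_{j+1}).\]
Hence $\tau(h_1,\ldots,h_d)^f=\sigma(h_2,h_3)=\sigma(h_2,1)=1$, and $f=\emptyset$. By Lemma \ref{lem:IP}, $\psi$ has IP$_k$.
\end{proof}

Our finite groups will all have the same form. Let $B$ be a finite ring, $\mathfrak b$ an ideal with $\mathfrak b^c=0$, and $K$ a subgroup of $1+\mathfrak b$. Put
\[H(B,K)=\left\{\begin{pmatrix}1&v\\0&g\end{pmatrix}:v\in B,\ g\in K\right\}.\]
This group lies in $1+\mathfrak n$ for a ring $\mathfrak n$ with $\mathfrak n^{c+1}=0$. So it has class at most $c$, and $[1+n_1,\ldots,1+n_c]-1$ is the iterated ring commutator of $n_1,\ldots,n_c$. We identify $K$ with the diagonal matrices and write $\hat v$ for the matrix with entry $v$ and $g=1$. Then $[\hat v,g]=\widehat{v(g-1)}$. If $B$ has characteristic $p$ and $(g-1)^{p-1}=0$ for all $g\in K$, then $(h-1)^p=0$ for all $h\in H(B,K)$, so the group has exponent $p$.

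\subsection{The bound is optimal}

Let $c\geq3$. Let $\Lambda$ be the exterior algebra on $\xi_1,\ldots,\xi_{c-1}$ over the ring $\Z/c\Z$, and let $\Lambda^+$ be its ideal of elements without constant term. Let $\Wv_c$ be the variety generated by $H=H(\Lambda,1+\Lambda^+)$.

\begin{theorem}\label{thm:optimal}
The variety $\Wv_c$ has class $c$. In each of its rich groups, some quantifier-free formula has SOP$_{2^{c-1}}$, and for every $k$ some existential formula has IP$_k$.
\end{theorem}

\begin{proof}
Let $h_1,\ldots,h_c\in H$. Let $\epsilon_i$ be the constant term of the entry $v$ of $h_i$, and let $\ell_i$ be the linear part of its entry $g$. Put $\Delta_i=(-1)^{i-1}\epsilon_i\prod_{j\neq i}\ell_j$, the product being taken in increasing order. Computing the ring commutator, we find that $[h_1,\ldots,h_c]=\hat v$ with
\[v=(\epsilon_1\ell_2\ell_3-\epsilon_2\ell_1\ell_3-2\epsilon_3\ell_1\ell_2)\,\ell_4\cdots\ell_c=\Delta_1+\Delta_2-2\Delta_3.\]
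For $3\leq j\leq c$, let $w_j$ be obtained from the word $[x_1,\ldots,x_c]$ by moving $x_j$ to the third place. Its value corresponds in the same way to $(-1)^{j-3}(\Delta_1+\Delta_2-2\Delta_j)$. Hence the value of
\[\tau=\prod_{j=3}^cw_j^{(-1)^{j-3}}\]
corresponds to
\[(c-2)(\Delta_1+\Delta_2)-2\sum_{j\geq3}\Delta_j=-2\sum_{j=1}^c\Delta_j,\]
since $c=0$ in $\Lambda$. The last sum is $\xi_1\cdots\xi_{c-1}$ times the determinant of the $c$ vectors $(\epsilon_i,\ell_i)$. So interchanging two variables inverts $\tau$. This is a law of $H$, and hence of $\Wv_c$.

The word $\tau$ involves $x_1,x_2$ only through $[x_1,x_2]$, and it is trivial when this commutator is. By the law just proved, $\tau$ is balanced in $\Wv_c$, with all elements admissible. At $(\hat1,1+\xi_1,\ldots,1+\xi_{c-1})$ its value corresponds to $-2\xi_1\cdots\xi_{c-1}\neq0$. Thus the class is exactly $c$, and Proposition \ref{prop:criterion} applies with $d=c$.
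\end{proof}

\subsection{Exponent $p\leq c$}

In exponent $p$, a balanced word comes from the Engel identity.

\begin{fact}[{\cite[Chapter 2]{VL}}]\label{fact:engel}
If $G$ has exponent $p$, then the Lie ring $\bigoplus_i\gamma_i(G)/\gamma_{i+1}(G)$ satisfies the identity $\sum_{\sigma\in S_{p-1}}[x,y_{\sigma(1)},\ldots,y_{\sigma(p-1)}]=0$.
\end{fact}

To treat large $c$ we need groups of exponent $p$ and arbitrarily large class. Their existence is due to Bachmuth, Mochizuki and Walkup \cite{BMW} for $p=5$ and to Razmyslov \cite{Raz} for $p\geq5$. We need the following specific form, so we include a proof. It is an elementary version of the passage from $\mathfrak{sl}_2$ to its image in the Verlinde category; see \cite{Kan} for that technique.

\begin{lemma}\label{lem:razmyslov}
Let $p\geq5$ and $m\geq0$. There are a finite $\F_p$-algebra $A$, an ideal $\mathfrak a$ with $\mathfrak a^{p-2+m}=0$, and a group $K\leq1+\mathfrak a$ such that $(g-1)^{p-2}=0$ for all $g\in K$, while
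\[(u-1)^{p-3}(g_1-1)\cdots(g_m-1)\neq0\]
for some $u,g_1,\ldots,g_m\in K$.
\end{lemma}

\begin{proof}
Let $C\leq\mathrm{SL}_2(\F_p)$ have order $p$. Write $V_j$ for the $\F_pC$-module given by a Jordan block of size $j$. Under conjugation, $\mathfrak g=\mathfrak{sl}_2(\F_p)$ and its dual are isomorphic to $V_3$.

We recall that $\Sym^rV_j$ is free when $p-j<r<p$ \cite{AF}. For $j=p$, the group $C$ permutes the monomials freely. Multiplication by a nonzero fixed vector gives an exact sequence
\[0\to\Sym^{r-1}V_j\to\Sym^rV_j\to\Sym^rV_{j-1}\to0.\]
Since free $\F_pC$-modules are injective and their summands are free, the assertion follows by downward induction on $j$. In particular $M_2(\F_p)\otimes\Sym^{p-2}\mathfrak g^*$ is free, so each of its invariants is a \emph{norm} $\sum_{\sigma\in C}\sigma F$. This applies to $X^{p-2}$, where $X$ is the generic traceless matrix.

Let $S$ be the polynomial ring in the coordinates of $\mathfrak g^{m+1}$, truncated above degree $p-3+m$. The group $C$ acts diagonally on $M_2(S)=M_2(\F_p)\otimes S$ and fixes the generic traceless matrices $X_0,\ldots,X_m$. The norms form a homogeneous ideal in the ring of invariants. Let $A$ be the quotient, and $\mathfrak a$ its part of positive degree. Let $K$ be the image in $A$ of the group of invariant matrices with constant term $1$ and determinant $1$.

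Write such a matrix as $g=s+Y$, with $s$ scalar and $Y$ traceless. Both are invariant, and $s^2-Y^2=\det g=1$. Hence $g-1=Y(1+(s+1)^{-1}Y)$. Substitution of $Y$ for $X$ is $C$-equivariant, so $Y^{p-2}$ is a norm. Thus $(g-1)^{p-2}=0$ in $A$.

Take $g_i=\sqrt{1+X_i^2}+X_i$, using the binomial series, and $u=g_0$. The product in the statement is represented by $q^jX_1\cdots X_m$, where $j=(p-3)/2$ and $q=X_0^2$ is a nondegenerate invariant quadratic form in three variables. We show that some $C$-invariant linear form on its multihomogeneous component does not vanish on it. This suffices, since invariant linear forms vanish on norms.

The Laplacian of $q$ is equivariant and sends $q^i$ to $2i(2i+1)q^{i-1}$. So its $j$th power sends $q^j$ to $(p-2)!$. Let $b_1,b_2,b_3$ be a $q$-orthogonal basis of $\mathfrak g$. The tensor $\sum_ab_a\otimes b_a^{-1}=\sum_ab_a\otimes b_a/q(b_a)$ is invariant. Hence $F\mapsto\sum_aF|_{X_i=b_a}\,b_a^{-1}$ is equivariant on matrices $F$ that are linear in $X_i$. Applying these maps for $i=m,\ldots,1$ and taking the trace, we obtain $2\cdot3^m(p-2)!\neq0$.
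\end{proof}

\begin{theorem}\label{thm:exponent}
Let $p$ be an odd prime and $c\geq p$. In every rich group of $\Bv_{c,p}$, some quantifier-free formula has SOP$_4$, and for every $k$ some existential formula has IP$_k$.
\end{theorem}

\begin{proof}
Groups of exponent $3$ have class at most $3$, so we may assume that $c=3$ if $p=3$. Put $m=c-p$ and
\[\tau(v,x,y)=[v,x,y,\underbrace{u,\ldots,u}_{p-3},g_1,\ldots,g_m].\]
Call $(v,x,y)$ admissible if $x$ and $y$ commute with $u$. As $\tau$ has length $c$, it may be computed in the associated Lie ring. For admissible triples, Fact \ref{fact:engel} gives there
\[\tfrac{(p-1)!}{2}\bigl([v,x,y,u,\ldots,u]+[v,y,x,u,\ldots,u]\bigr)=0.\]
Hence $\tau(v,x,y)=\tau(v,y,x)^{-1}$, and by the Jacobi identity
\[\tau(v,x,y)^2=[v,[x,y],u,\ldots,u,g_1,\ldots,g_m].\]
Since $p$ is odd, these formulas and the definition of $\tau$ show that $\tau$ is balanced.

Take $A$ and $K$ from Lemma \ref{lem:razmyslov}, or $A=\F_3$, $\mathfrak a=0$ and $K=1$ if $p=3$. Let $\Lambda$ be the exterior algebra on $\xi,\eta$ over $\F_p$, and put $B=\Lambda\otimes A$. The ideal $\mathfrak b$ generated by $\Lambda^+$ and $\mathfrak a$ satisfies $\mathfrak b^c=0$. For $e\in1+\Lambda^+$ and $g\in K$ we have $(e-1)^2=0=(g-1)^{p-2}$, so
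\[(eg-1)^{p-1}=\bigl((e-1)g+(g-1)\bigr)^{p-1}=0.\]
Thus $H(B,(1+\Lambda^+)K)\in\Bv_{c,p}$. The triple $(\hat1,1+\xi,1+\eta)$ is admissible, and its value under $\tau$ corresponds to $\xi\eta\otimes(u-1)^{p-3}(g_1-1)\cdots(g_m-1)\neq0$. Apply Proposition \ref{prop:criterion} with $d=3$.
\end{proof}

\begin{corollary}
Let $p$ be an odd prime and let $M$ be existentially closed in $\Bv_{c,p}$. The following are equivalent:
\begin{enumerate}
\item $c<p$;
\item $\mathrm{Th}(M)$ is NSOP$_4$;
\item $\mathrm{Th}(M)$ is $k$-dependent for some $k$;
\item the finite Lazard groups of exponent $p$ form a Fra\"iss\'e class.
\end{enumerate}
\end{corollary}

\begin{proof}
That (1) implies the others is the theorem of \cite{DMRS}, or the case $p>c$ of Theorems \ref{thm:companion}, \ref{thm:NSOP4} and \ref{thm:dep}. If $c\geq p$, then Theorem \ref{thm:exponent} refutes (2) and (3). It also refutes (4), since the limit would be rich and would eliminate quantifiers, and so would be $c$-dependent by Lemma \ref{lem:box}.
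\end{proof}

\begin{corollary}
The model companion of the theory of groups of exponent $3$, which exists by \cite{IMT}, has SOP$_4$, is NSOP$_5$, and is not $k$-dependent for any $k$.
\end{corollary}

\begin{proof}
Apply Theorems \ref{thm:upper} and \ref{thm:exponent} with $c=p=3$.
\end{proof}

\subsection{Growth with the class}

Finally, we show that an exponential bound is needed even in a fixed prime exponent.

\begin{theorem}\label{thm:growth}
For each prime $p\geq5$ there is $\varepsilon>0$ such that, for all large $c$, every rich $M\in\Bv_{c,p}$ has a quantifier-free formula with SOP$_n$ for some $n\geq2^{\varepsilon c}$.
\end{theorem}

\begin{proof}
For a finite $p$-group $K$, let $\Delta$ be the augmentation ideal of $\F_pK$, and let $I_j$ be the ideal generated by the $(g-1)^j$ with $g\in K$. Let $h$ be least such that, for every $m$, some $K$ satisfies $\Delta^m\not\subseteq I_{h+1}$. Then $1\leq h\leq p-3$ by Lemma \ref{lem:razmyslov}. By minimality there is $N$, depending only on $p$, with $\Delta^N\subseteq I_h$ for every $K$. Put
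\[q=p-2-h,\qquad m=c-1-q,\qquad l=\lfloor c/2\rfloor+1,\qquad k=\left\lfloor\frac{m-l+1}{2N}\right\rfloor.\]
Since $k$ grows linearly with $c$, it suffices to find a formula with SOP$_{2^{k-2}+1}$ when $k\geq3$.

Choose $K$ with $\Delta^m\not\subseteq I_{h+1}$, and let $A=\F_pK/(I_{h+1}+\Delta^{m+1})$. As $\Delta$ is nilpotent, some product $(g_1-1)\cdots(g_m-1)$ is nonzero in $A$. Replace $K$ by its image in $A$. Let $B=A[t]/(t^{q+1})$ and $u=1+t$. Since $m+q=c-1$ and $h+q=p-2$, the group $H=H(B,K\vect u)$ lies in $\Bv_{c,p}$, as in the proof of Theorem \ref{thm:exponent}. Put $w=[\hat1,g_1,\ldots,g_{l-1},u,\ldots,u]$, with $q$ copies of $u$. Divide the next $2Nk$ factors $g_l-1,g_{l+1}-1,\ldots$ into consecutive blocks of length $2N$, with products $\Theta_1,\ldots,\Theta_k\in\F_pK$.

The subgroup $V=\gamma_l(M)$ is abelian, so it is a right $\F_pM$-module under conjugation. The law $x^p=1$ shows that every $(g-1)^{p-1}$ annihilates $V$. Let $x,y,u\in M$ commute, and let $\mathfrak m$ be the nilpotent ideal generated by $x-1,y-1,u-1$ in the algebra of operators on $V$ that they generate. For all $i,j\in\F_p$,
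\[0=(x^iy^ju-1)^{p-1}\equiv\bigl(i(x-1)+j(y-1)+(u-1)\bigr)^{p-1}\pmod{\mathfrak m^p}.\]
Comparing coefficients gives $\mathfrak m^{p-1}=\mathfrak m^p$, so $\mathfrak m^{p-1}=0$. In particular $(x-1)^h(y-1)$ annihilates the $C_M(u)$-module $W=V(u-1)^q$.

Now let $a,b:K\to C_M(u)$ be homomorphisms with commuting images, and let $ab$ be their pointwise product. As operators on $W$,
\begin{equation}\label{eq:orthogonal}
a(\Delta^N)b(\Delta)=a(\Delta)b(\Delta^N)=0,\qquad(ab)(\Theta_s)=a(\Theta_s)+b(\Theta_s).
\end{equation}
The first part holds because $\Delta^N\subseteq I_h$. For the second, expand each factor of $(ab)(\Theta_s)$ as $a(g-1)+b(g-1)+a(g-1)b(g-1)$. Every mixed term has at least $N$ factors of one kind and at least one of the other, so it vanishes.

We code homomorphisms on $K$ by their tuples of values. The parameters of our formula are a homomorphism $d:K\to C_M(u)$ and the entries of the commutator $w$, so that $w\in W$. Let $\varphi((a,b),(a',b'))$ say that $a,b$ are as above with $ab=d$, that $a(K)$ commutes with $b'(K)$, and that
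\begin{equation}\label{eq:nonzero}
w\,a'(\Theta_1)\,d(\Theta_2)\cdots d(\Theta_{k-1})\,b(\Theta_k)\neq0.
\end{equation}
The left-hand side is a group commutator, so $\varphi$ is quantifier-free. For $X=[L]$, the pairs $a_i(g)=g^{[i]}$, $b_i(g)=g^{X\setminus[i]}$ form a chain in $H^X\leq M$, with $d$ the diagonal map. Indeed, for $i<j$ the $j$th coordinate witnesses \eqref{eq:nonzero}.

Consider any cycle $(a_i,b_i)_i$. Write $a_{i,s}$, $b_{i,s}$ and $d_s$ for the operators on $W$ given by the images of $\Theta_s$. We claim that
\[a_{i,s}\,d_{s+1}\cdots d_{s+r}\,b_{i+2^r,s+r+1}=0\qquad(1\leq s\leq k-r-1).\]
For $r=0$ this follows from \eqref{eq:orthogonal}. For $r>0$, put $j=i+2^{r-1}$ and substitute $d_{s+1}=a_{j,s+1}+b_{j,s+1}$. The first resulting term vanishes by the claim for $j$ and $r-1$. By \eqref{eq:orthogonal},
\[b_{j,s+1}\,d_{s+2}\cdots d_{s+r}=b_{j,s+1}\cdots b_{j,s+r}=d_{s+1}\cdots d_{s+r-1}\,b_{j,s+r},\]
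so the second term vanishes by the claim for $i$ and $r-1$. On a cycle of length $2^{k-2}+1$, the case $i=s=1$, $r=k-2$ contradicts \eqref{eq:nonzero} for the edge $(0,1)$.
\end{proof}

For fixed $p\geq5$, Theorems \ref{thm:upper} and \ref{thm:growth} show that the least $n$ for which $\Bv_{c,p}$ is NSOP$_n$ is $2^{\Theta(c)}$.

\begin{question}
What is the exact value of this $n$ when $5\leq p\leq c$?
\end{question}

\end{document}
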